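\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\mathfrak{P}}
\DeclareMathOperator{\Mat}{Mat}
\numberwithin{equation}{section}

\begin{document}

\title[Strict positive definiteness and ubiquity]
{Strict positive definiteness and ubiquity:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Emonds and F\"uhr characterised the Fourier supports of strictly positive
definite functions on $F\times\T^r$, for $F$ finite abelian, by means of
Laurent's theorem on exponential Diophantine equations. We give a short,
self-contained proof of their result. Laurent's theorem is replaced by
reducing finitely many matrices modulo a prime.
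\end{abstract}

\maketitle

\section{Introduction}

Consider a compact abelian group $G$ with dual group $\widehat G$. Write
$\p(G)$ for the set of continuous functions $f:G\to\C$ that are positive
definite, in the sense that
\begin{equation}\label{eqn:pd}
 \sum_{i,j=1}^n c_i\overline{c_j}\,f(x_j^{-1}x_i)\ge 0
\end{equation}
for any $n\ge1$, distinct points $x_1,\dots,x_n\in G$ and nonzero complex
numbers $c_1,\dots,c_n$. The functions for which equality never occurs in
\eqref{eqn:pd} are the strictly positive definite ones, and they form the set
$\p^+(G)$.

Membership of $f\in\p(G)$ in $\p^+(G)$ is determined by the support of
$\widehat f$, so the problem is to recognise the supports that occur. In the
terminology of \cite{EF}, a set $K\subset\widehat G$ is {\bf strictly positive
definite} if $K=\operatorname{supp}\widehat f$ for some $f\in\p^+(G)$, and
{\bf ubiquitous} if it meets every coset of every subgroup of finite index in
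$\widehat G$. Let $\T$ be the circle group. The purpose of this note is to give
an elementary proof of the main theorem of Emonds and F\"uhr
\cite[Theorem 1.1]{EF}:

\begin{theorem}\label{thm:main}
Suppose that $G=F\times\T^r$, where $F$ is a finite abelian group and $r\ge0$.
A subset of $\widehat G$ is strictly positive definite if and only if it is
ubiquitous.
\end{theorem}

For the circle, see Pinkus \cite{P} and the further references in \cite{EF};
the notion of ubiquity comes from Sun \cite{Su}. The substantial part of the
theorem is the sufficiency of ubiquity. The earlier proofs known to us obtain
it from a description of the entire zero set of an exponential sum. For the
circle this is the Skolem--Mahler--Lech theorem. In higher rank it is
Laurent's theorem \cite{L}, which rests on the subspace theorem; it is used in
\cite{EF}, and again in the later treatment of $\T^2$ by Guella, Menegatto and
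Peron \cite{GMP}. The proof in \cite{EF} also requires a separation lemma for
subgroups of $\Z^r$, and a theorem on direct products to accommodate $F$.

None of these results is used here. Given an exponential sum taking the value
$1$ at some point, we map the numbers occurring in it to a finite ring. There
the sum becomes periodic, so it is nonzero on a whole coset of finite index.

Reduction to finite rings is a classical device. It is the idea behind
Malcev's theorem that finitely generated linear groups are residually finite
\cite{M}, and group theorists use it to pass from Zariski closed to
profinitely closed sets; compare \cite{LMP}. Lemma \ref{lem:finite_ring} below
is accordingly well known. It is commonly deduced from the arithmetic
Nullstellensatz, as in \cite[Section 3]{N}. Since any finite ring will serve,
we prove it directly by passing to matrices over a field of rational
functions, a step familiar from elementary proofs of Selberg's lemma such as
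\cite{A}. The contribution of this note is the observation that these ideas
suffice for all of Theorem \ref{thm:main}.

Section \ref{sect:prelim} restates the problem in terms of trigonometric
polynomials and shows that ubiquity is necessary. Section \ref{sect:main}
shows that it is sufficient.

\section{Preliminaries}\label{sect:prelim}

In this section $G$ is any compact abelian group with countable dual. Both $G$
and $\widehat G$ are written multiplicatively. The two lemmas below can be
found in \cite[Section 2]{EF}; we include proofs to keep the argument complete.

A \emph{trigonometric polynomial} on $\widehat G$ is a function of the form
\begin{equation}\label{eqn:trig}
 p(\gamma)=\sum_{i=1}^n c_i\gamma(x_i),\qquad c_i\in\C,\quad x_i\in G.
\end{equation}
Distinct points of $G$ define distinct, hence linearly independent, characters
of $\widehat G$. So $p$ is a nonzero function exactly when it can be written in
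the form \eqref{eqn:trig} with $n\ge1$, distinct $x_i$ and nonzero $c_i$.

\begin{lemma}\label{lem:criterion}
A set $K\subset\widehat G$ is strictly positive definite if and only if no
nonzero trigonometric polynomial vanishes identically on $K$.
\end{lemma}

\begin{proof}
By Bochner's theorem \cite[1.4.3]{R}, the functions $f\in\p(G)$ with
$\operatorname{supp}\widehat f=K$ are exactly the sums
$f=\sum_{\gamma\in K}a_\gamma\gamma$ with $a_\gamma>0$ and
$\sum a_\gamma<\infty$. Such sums exist, since $K$ is countable. For any one
of them, and for $p$ as in \eqref{eqn:trig},
\[
 \sum_{i,j=1}^n c_i\overline{c_j}\,f(x_j^{-1}x_i)
 =\sum_{\gamma\in K}a_\gamma|p(\gamma)|^2 .
\]
Thus equality holds in \eqref{eqn:pd} precisely when $p$ vanishes on $K$.
\end{proof}

\begin{lemma}\label{lem:necessary}
Every strictly positive definite set $K\subset\widehat G$ is ubiquitous.
\end{lemma}

\begin{proof}
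Let $\gamma_0\in\widehat G$, and let $H<\widehat G$ have finite index. By
duality \cite[Section 2.1]{R}, the group
$H^\perp=\{x\in G:\eta(x)=1\text{ for all }\eta\in H\}$ is finite, and a
character of $G$ is trivial on $H^\perp$ if and only if it lies in $H$. A
nontrivial character of a finite group has sum zero, so the trigonometric
polynomial
\[
 \gamma\longmapsto
 \frac1{|H^\perp|}\sum_{x\in H^\perp}\overline{\gamma_0(x)}\,\gamma(x)
\]
is the indicator function of $\gamma_0H$. By Lemma \ref{lem:criterion} it does
not vanish identically on $K$. Hence $K$ meets $\gamma_0H$.
\end{proof}

\section{The groups $F\times\T^r$}\label{sect:main}

From now on $G=F\times\T^r$. We use only that
$\widehat G\cong\widehat F\times\Z^r$ is finitely generated. All rings have an
identity, and ring homomorphisms preserve it.

\subsection{Reduction to a finite ring}

\begin{lemma}\label{lem:finite_ring}
For every finite set $S\subset\C$ there is a homomorphism from the ring
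$\Z[S]$ to a finite ring in which $1\ne0$.
\end{lemma}

\begin{proof}
Let $t=(t_1,\dots,t_s)$ list a maximal subset of $S$ that is algebraically
independent over $\Q$; it may be empty. Then $\Z[t]$ is a polynomial ring, and
every element of $S$ is algebraic over $\Q(t)$. So the field $\Q(S)$ has
finite dimension $d\ge1$ over $\Q(t)$. Fix a basis, and let $M(u)$ be the
matrix of multiplication by $u\in\Q(S)$. This defines a ring homomorphism
$M:\Q(S)\to\Mat_d(\Q(t))$.

Let $D\in\Z[t]\setminus\{0\}$ be a common denominator for the entries of the
finitely many matrices $M(u)$, $u\in S$. Then $M$ maps $\Z[S]$ into
$\Mat_d(\Z[t,1/D])$. Choose $a\in\Z^s$ with $D(a)\ne0$, and a prime $q$ not
dividing $D(a)$. Evaluation at $a$ modulo $q$ is a homomorphism
$\Z[t]\to\Z/q\Z$ that sends $D$ to a unit, so it extends to $\Z[t,1/D]$.
Applying it to each matrix entry gives the required homomorphism
\[
 \Z[S]\xrightarrow{\ M\ }\Mat_d(\Z[t,1/D])\longrightarrow\Mat_d(\Z/q\Z).
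 \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Necessity is Lemma \ref{lem:necessary}. For sufficiency, let $K$ be
ubiquitous, and let $p(\gamma)=\sum_{i=1}^n c_i\gamma(x_i)$ be a nonzero
trigonometric polynomial. By Lemma \ref{lem:criterion} we have to find a point
of $K$ at which $p$ is nonzero. After multiplying $p$ by a constant, we may
assume that $p(\gamma_0)=1$ for some $\gamma_0\in\widehat G$.

Let $\gamma_1,\dots,\gamma_m$ generate $\widehat G$, and let $S$ consist of
the numbers $c_i$ and $\gamma_j(x_i)^{\pm1}$. Then $\gamma(x_i)$ is a unit of
$\Z[S]$ for every $\gamma\in\widehat G$ and every $i$. Take a homomorphism
$\varphi:\Z[S]\to A$ to a finite ring as in Lemma \ref{lem:finite_ring}, and
let $A^\times$ be the group of units of $A$. The group homomorphism
\[
 \widehat G\longrightarrow(A^\times)^n,\qquad
 \gamma\longmapsto\bigl(\varphi(\gamma(x_1)),\dots,\varphi(\gamma(x_n))\bigr)
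\]
has finite image, so its kernel $H$ has finite index. For $\eta\in H$,
\[
 \varphi\bigl(p(\gamma_0\eta)\bigr)
 =\sum_{i=1}^n\varphi\bigl(c_i\gamma_0(x_i)\bigr)\,\varphi\bigl(\eta(x_i)\bigr)
 =\varphi\bigl(p(\gamma_0)\bigr)=1\ne0 .
\]
Therefore $p$ has no zero on the coset $\gamma_0H$. By ubiquity, this coset
contains a point of $K$. \hfill$\Box$

\begin{remark}
Finite generation of $\widehat G$ served only to make each of the groups
$\{\gamma(x):\gamma\in\widehat G\}\subset\T$, for $x\in G$, finitely
generated. This remains true for $G=B\times\T^r$ with $B$ any compact abelian
torsion group. For these groups too, the same proof shows that no nonzero
trigonometric polynomial vanishes on a ubiquitous set. The case $r=0$ is the
result on torsion groups that is proved separately in \cite[Section 2]{EF}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} R.~C. Alperin, \emph{An elementary account of Selberg's lemma},
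Enseign. Math. (2) \textbf{33} (1987), 269--273.

\bibitem{EF} J. Emonds and H. F\"uhr, \emph{Strictly positive definite
functions on compact abelian groups}, Proc. Amer. Math. Soc. \textbf{139}
(2011), 1105--1113; arXiv:1002.3017.

\bibitem{GMP} J.~C. Guella, V.~A. Menegatto and A.~P. Peron, \emph{Strictly
positive definite kernels on a product of circles}, Positivity \textbf{21}
(2017), 329--342; arXiv:1505.01169.

\bibitem{L} M. Laurent, \emph{\'Equations diophantiennes exponentielles},
Invent. Math. \textbf{78} (1984), 299--327.

\bibitem{LMP} L. Louder, D.~B. McReynolds and P. Patel, \emph{Zariski closures
and subgroup separability}, Selecta Math. (N.S.) \textbf{23} (2017),
2019--2027.

\bibitem{M} A.~I. Malcev, \emph{On isomorphic matrix representations of
infinite groups} (Russian), Mat. Sbornik \textbf{8(50)} (1940), 405--422.

\bibitem{N} B. Nica, \emph{Linear groups -- Malcev's theorem and Selberg's
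lemma}, 2013, arXiv:1306.2385.

\bibitem{P} A. Pinkus, \emph{Strictly Hermitian positive definite functions},
J. Anal. Math. \textbf{94} (2004), 293--318; arXiv:math/0404013.

\bibitem{R} W. Rudin, \emph{Fourier analysis on groups}, Interscience,
New York, 1962.

\bibitem{Su} X. Sun, \emph{Strictly positive definite functions on the unit
circle}, Math. Comp. \textbf{74} (2005), 709--721.

\end{thebibliography}

\end{document}
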